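# Gluon linear polarization from back-to-back $J/\psi$-jet production at the EIC, independent of long-distance matrix elements and soft factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\cos2\phi_t$ asymmetry in $e\,p\to e\,J/\psi\,\mathrm{Jet}\,X$ probes linearly polarized gluons. Its size depends on the long-distance matrix elements (LDMEs) of non-relativistic QCD (NRQCD), and soft radiation can generate it from unpolarized gluons. We show that both dependences can be eliminated. We assume transverse momentum dependent (TMD) factorization with tree-level photon-gluon fusion amplitudes, which we derive in closed form for all the leading NRQCD states. Five azimuthal harmonics at one beam energy then give the ratio of the linearly polarized and unpolarized gluon TMDs in impact parameter space, for generic LDMEs and channel-dependent soft factors. With the $J/\psi$ decay angles, this extends to all nonzero values of these unknowns and to $S$-$P$ wave interference of any size. Both results hold for almost all kinematics. We also settle the disputed sign of the $^3P_0^{(8)}$ contribution to the asymmetry.

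## I. Introduction

An unpolarized proton contains two leading-twist gluon TMDs, the unpolarized distribution $f_1^g$ and the linearly polarized distribution $h_1^{\perp g}$ [1]. The second has not been measured. D'Alesio, Murgia, Pisano and Taels proposed to study it at the electron-ion collider (EIC) through the back-to-back production of a $J/\psi$ and a jet [2].

Kishore, Mukherjee, Pawar and Siddiqah estimated the $\cos2\phi_t$ asymmetry in this process [3]. They found up to about 29% in a spectator model and about 1% with TMD evolution. Their result depends on the LDMEs of NRQCD [4], and a later study showed that it also depends on the non-perturbative Sudakov factor [5]. Ref. [3] further reports a disagreement with Ref. [2] on the sign of the $^3P_0^{(8)}$ term. Neither paper prints the color octet coefficients.

Soft radiation is a second obstacle, because it produces azimuthal asymmetries even when $h_1^{\perp g}=0$ [6]. Maxia and Yuan showed that in $J/\psi$-jet photoproduction this radiation differs between the color singlet and octet channels [7]. For dijets, Lin and Zhou recently reduced the soft term by a factor of four using a fiducial recoil [8]. They also noted that it cancels between the longitudinal and transverse photon asymmetries. That cancellation does not carry over to $J/\psi$-jet production, where the two photon polarizations produce different mixtures of channels.

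Some LDME-independent observables are known. They include ratios of polarized TMDs measured with a transversely polarized proton [2], and asymmetries in $J/\psi$-photon production, where only one state contributes [9]. A single soft factor can be canceled by Fourier weighting [10]. We use that idea here, but several unknown soft functions have to be removed at once. We show that the lepton azimuth and the decay angles carry enough information to do so.

Section II contains the amplitudes and the cross section, and Section III the signs of the individual contributions. Sections IV and V give the extraction without and with the decay angles. We discuss the results in Section VI and conclude in Section VII.

## II. Formalism

We consider $\gamma^*(q)+g(p_g)\to c\bar c(P_\psi)+g(P_j)$ and neglect the quark-initiated channel, as in Refs. [2,3,5]. The variables $Q^2$ and $y$ are the usual ones, $x$ is the gluon momentum fraction, $z=p_g\cdot P_\psi/p_g\cdot q$ and $\bar z=1-z$. In the photon-proton frame,
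$$\mathbf q_t=\mathbf P_{\psi\perp}+\mathbf P_{j\perp},\qquad \mathbf K_t=\tfrac12(\mathbf P_{\psi\perp}-\mathbf P_{j\perp}),\qquad q_t\ll K\equiv|\mathbf K_t| .$$
We set $M_\psi=2m_c=1$ and define
$$\xi=\frac{\bar z}{z},\quad \tau=\frac K{\bar z},\quad N=1+\tau^2,\quad \omega=\frac{1+zQ^2+\bar z\tau^2}{2},\quad \omega'=-\frac{\xi N}{2}. \tag{1}$$

We work in the rest frame of the pair, with all bosons incoming. The gluon momenta are $k=p_g=\omega n$ and $k'=-P_j=\omega'n'$, where
$$n=(1;0,0,1),\qquad n'=\Big(1;\frac{2\tau}N,0,\frac{\tau^2-1}N\Big).$$
With $\bar k=k+k'$ we have $q=(1;\mathbf 0)-\bar k$ and
$$d\equiv q\cdot\bar k=\frac{1+K^2+z(2-z)Q^2}{2z}. \tag{2}$$
The incoming gluon, the outgoing gluon and the photon have polarization vectors
$$\mathbf e_\pm=\hat{\mathbf x}\pm i\hat{\mathbf y},\qquad \mathbf e'=\Big(\frac{\tau^2-1}N,\,i,\,-\frac{2\tau}N\Big),\qquad \varepsilon_\pm=e_\pm+Kn,\quad \varepsilon_0=zQ\,n. \tag{3}$$
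Here $e_\pm$ and $e'$ have no time component. Up to multiples of $q$, the vectors $\varepsilon_\pm/\sqrt2$ and $\varepsilon_0$ are the transverse and longitudinal polarizations of the photon-proton frame. Products of bold vectors are Euclidean, without complex conjugation. Products of four-vectors are Minkowskian.

### A. Production of the heavy quark pair in NRQCD

We use the second-order form of the Dirac equation [11]. For kinetic momentum $\pi^\mu$, the left-handed block of the quark propagator is
$$m_c\big[(\pi^0-\boldsymbol\sigma\cdot\boldsymbol\pi)(\pi^0+\boldsymbol\sigma\cdot\boldsymbol\pi)-m_c^2\big]^{-1}.$$
In temporal gauge, and omitting couplings, its expansion gives three rules:

- A boson $a$ that takes the line from $\mathbf p$ to $\mathbf p'$ gives $\mathbf e_a\cdot(\mathbf p+\mathbf p')-\boldsymbol\sigma\cdot\mathbf F_a$, where $\mathbf F_a=k_a^0\mathbf e_a-i\mathbf k_a\times\mathbf e_a$.
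- Two adjacent bosons also have a contact vertex $-(\boldsymbol\sigma\cdot\mathbf e_a)(\boldsymbol\sigma\cdot\mathbf e_b)$.
- The propagator is $1/(m_c^2-p^2)$.

The vector $\mathbf F_a$ vanishes for $\mathbf e'$ and $\mathbf e_+$, and equals $2\omega\mathbf e_-$ for $\mathbf e_-$. For the photon, $\mathbf F=q^0\boldsymbol\varepsilon-\varepsilon^0\mathbf q-i\mathbf q\times\boldsymbol\varepsilon$ in any gauge, so that
$$\mathbf F(\varepsilon_+)=\frac{\mathbf e_++2K\hat{\mathbf z}-K^2\mathbf e_-}{z},\qquad \mathbf F(\varepsilon_-)=-zQ^2\mathbf e_-,\qquad \mathbf F(\varepsilon_0)=Q(\hat{\mathbf z}-K\mathbf e_-). \tag{4}$$
We will also use $i\mathbf F\times\mathbf e_-=(\mathbf e_-\cdot\mathbf F)\hat{\mathbf z}-F_z\mathbf e_-$.

Let $g=\pm$ label the incoming gluon, and put $c_+=1$, $c_-=-\tau^2$. The three-gluon vertex acts as one boson with momentum $\bar k$ and polarization [12]
$$\big[2(e_g\cdot k')e'-2(e'\cdot k)e_g+(e_g\cdot e')(k-k')\big]/\bar k^2 .$$
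In temporal gauge this becomes
$$\mathbf J=-\tau\Big(\frac{\mathbf e'}\omega+\frac{\mathbf e_g}{\omega'}\Big)+c_g\frac{\mathbf n-\mathbf n'}{\omega+\omega'} .$$
Substitution shows that $\mathbf F_J+i\mathbf e_g\times\mathbf e'$ is zero for $g=+$ and equals $-(2\tau\omega/\omega')\mathbf e_-$ for $g=-$. It also shows that $d\,\mathbf J-(\mathbf J\cdot\mathbf q)\mathbf q$ is the spatial part of
$$W_g=-\tau d\Big(\frac{e'}\omega+\frac{e_g}{\omega'}\Big)+c_g\Big[\Big(1-\frac{2\omega}N\Big)n-\frac{n'}z\Big],\qquad q\cdot W_g=0 . \tag{5}$$

Give the quark and antiquark momenta $\pm\mathbf r$. Take the color ordering in which the incoming gluon is nearer to the quark, and let $\mathbf e$ be the photon polarization in temporal gauge. To first order in $\mathbf r$, the sum over photon insertions is
$$\begin{aligned}\mathcal O={}&\frac{\mathbf e\cdot(2\mathbf r-\mathbf q)-\boldsymbol\sigma\cdot\mathbf F}{d-2\mathbf r\cdot\mathbf q}\,X+Y\,\frac{\mathbf e\cdot(2\mathbf r+\mathbf q)-\boldsymbol\sigma\cdot\mathbf F}{d+2\mathbf r\cdot\mathbf q}\\&+L\big[\mathbf e\cdot(\mathbf k'-\mathbf k)-\boldsymbol\sigma\cdot\mathbf F\big]\rho-2(\mathbf e\cdot\mathbf e_g)\rho-2(\mathbf e\cdot\mathbf e')L-2\,\mathbf e\cdot\mathbf J .\end{aligned} \tag{6}$$
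With $\Sigma=0$ for $g=+$ and $\Sigma=\boldsymbol\sigma\cdot\mathbf e_-$ for $g=-$, the one-gluon and two-gluon factors are
$$\begin{aligned}\rho&=\frac{2\mathbf e'\cdot\mathbf r}{\omega'},\qquad L=\frac{2\mathbf e_g\cdot\mathbf r}\omega-2(1+2r_z)\Sigma,\\
X&=\frac{8\tau\,\mathbf e'\cdot\mathbf r+2c_g}N+\mathbf J\cdot(2\mathbf r-\mathbf q)+\frac{2\omega}{\omega'}(\tau-2\mathbf e'\cdot\mathbf r)\Sigma,\\
Y&=\frac{8\tau\,\mathbf e_g\cdot\mathbf r+2c_g}N+\mathbf J\cdot(2\mathbf r+\mathbf q)+\Big[\frac{2\tau\omega}{\omega'}-4\mathbf e'\cdot\mathbf r-\frac{8\tau\omega}N(1+2r_z)\Big]\Sigma .\end{aligned}$$

The boosts of the external spinors replace $\mathcal O=\mathcal O^0+\sigma^i\mathcal O^i$ by $(1+\boldsymbol\sigma\cdot\mathbf r)\,\mathcal O\,(1+\boldsymbol\sigma\cdot\mathbf r)$. The $^3S_1$, $^1S_0$ and $^3P_J$ amplitudes are therefore, respectively,
$$t^i=\mathcal O^i,\qquad O=\mathcal O^0,\qquad T^{ij}=\frac{\partial\mathcal O^i}{\partial r^j}+2\delta^{ij}\mathcal O^0\qquad\text{at }\mathbf r=0. \tag{7}$$
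By charge conjugation, $\mathbf t$ multiplies the anticommutator of the two color matrices, while $O$ and $T$ multiply their commutator. By parity, the other outgoing helicity only doubles the cross sections below. The following expressions vanish for $\varepsilon=q$, so they hold in any photon gauge.

### B. $^3S_1^{(1,8)}$ amplitude

The vector part of Eq. (6) gives
$$\mathbf t_+=-\frac{4\mathbf F}{Nd},\qquad \mathbf t_-=\frac4{Nd}\Big\{\tau^2\mathbf F-2\tau\omega\big[(\varepsilon\cdot\bar k)\mathbf e_-+i\mathbf F\times\mathbf e_-\big]\Big\}+4(\boldsymbol\varepsilon\cdot\mathbf e')\mathbf e_- . \tag{8}$$

### C. $^1S_0^{(8)}$ amplitude

With $\Gamma=2\tau\omega/(z\omega')$, the scalar part gives
$$O_+=\frac2d\,\varepsilon\cdot W_+,\qquad O_-=\frac2d\big(\varepsilon\cdot W_--\Gamma\,\mathbf e_-\cdot\mathbf F\big). \tag{9}$$

### D. $^3P_J^{(8)}$ amplitude

The terms linear in $\mathbf r$ give
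$$\begin{aligned}T_+&=-\mathbf F\otimes\mathbf V_++2O_+\mathbb 1,\\ T_-&=-\mathbf F\otimes\mathbf V_-+\mathbf e_-\otimes\mathbf U+i(\mathbf F\times\mathbf e_-)\otimes\mathbf Z+2O_-\mathbb 1,\end{aligned} \tag{10}$$
where
$$\begin{aligned}\mathbf V_g&=\frac{8\tau}{Nd}(\mathbf e_g+\mathbf e')+\frac{4\mathbf W_g}{d^2},\qquad 
\mathbf Z=-\frac{8\,q\cdot k'}{\omega'd}\mathbf e'-\frac{16\tau\omega}{Nd}\hat{\mathbf z}-\frac{4\Gamma}{d^2}\mathbf q,\\
\mathbf U&=\frac{4\Gamma}d\boldsymbol\varepsilon+(\varepsilon\cdot\bar k)\mathbf Z+\frac{8\,\varepsilon\cdot k'}{\omega'}\mathbf e'+8(\boldsymbol\varepsilon\cdot\mathbf e')\hat{\mathbf z}.\end{aligned}$$
The trace, antisymmetric and symmetric traceless parts of $T$ describe $J=0,1,2$.

### E. Differential cross section and the asymmetry

We Fourier transform the cross section with $\int d^2\mathbf q_t\,e^{i\mathbf b\cdot\mathbf q_t}$. Let $\chi$ and $\phi$ be the azimuths of $\mathbf b$ and of the lepton plane, both measured from the jet. The gluon correlator [1] becomes
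$$\Phi_{++}=\Phi_{--}=\hat f,\qquad \Phi_{-+}=\zeta\hat h,\qquad\Phi_{+-}=\zeta^{-1}\hat h,\qquad \zeta=e^{2i\chi},$$
where
$$\hat f=\int d^2\mathbf q_t\,J_0(bq_t)f_1^g,\qquad \hat h=-\int d^2\mathbf q_t\,J_2(bq_t)\frac{q_t^2}{2M_p^2}h_1^{\perp g}. \tag{11}$$
Our aim is to determine $\mathcal P(x,b)=\hat h/\hat f$. This ratio is scale independent, because both TMDs evolve with the same multiplicative factor [13].

For a real $J/\psi$ polarization vector $\mathbf s$, put $H_g=\mathbf s\cdot\mathbf t_g+s^iT_g^{ij}r^j$. **We assume** that the cross section for a real photon polarization $\varepsilon$ factorizes as
$$\mathcal W(\varepsilon,\mathbf s)=\sum_{g,g'}\Phi_{gg'}\Big[\langle H_gH_{g'}^*\rangle+\tfrac13w_0\,\mathbf s^2\,O_gO_{g'}^*\Big]. \tag{12}$$
The bracket is the linear operation defined by
$$\langle1\rangle=w_1,\qquad\langle\mathbf r\rangle=\mathbf w,\qquad\langle r^jr^k\rangle=w_P\,\delta^{jk}.$$
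The six weights $w_1,w_0,w_P,\mathbf w$ are arbitrary complex functions of $b$, $\chi$, the partonic kinematics and the jet radius.

Equation (12) expresses the usual leading-power assumptions. Soft gluons do not resolve the polarizations of the hard partons, a spin triplet passes its spin to the $J/\psi$, and the LDMEs are rotationally invariant. In the generalized parton model of Ref. [3], $\mathbf w=0$ and the color sums give
$$w_1=\tfrac8{27}\langle\mathcal O_1(^3S_1)\rangle+\tfrac59\langle\mathcal O_8(^3S_1)\rangle,\qquad w_0=3\langle\mathcal O_8(^1S_0)\rangle,\qquad w_P=\frac{3\langle\mathcal O_8(^3P_0)\rangle}{M_\psi^2}. \tag{13}$$

Eikonal radiation at any order, jet functions and spin-independent scalar shape functions [14] change only these three weights. The same is true of the $^3S_1\to{}^3P_J$ mixing of Ref. [7]. The vector $\mathbf w$ allows in addition for interference between a hard $P$ wave and a hard $S$ wave followed by a chromoelectric dipole transition. Such terms occur in the soft limit of NRQCD cross sections [15].

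Put $\varepsilon_x=(\varepsilon_++\varepsilon_-)/2$ and $\varepsilon_y=(\varepsilon_+-\varepsilon_-)/2i$. Let $\mathcal W_{ab}$ be the symmetric matrix of the quadratic form (12) in the basis $\varepsilon_x,\varepsilon_y,\varepsilon_0$. Contraction with the unpolarized leptonic tensor gives
$$d\hat\sigma\propto\sigma_T+\eta\sigma_L+\sqrt{2\eta(1+\eta)}\,(\sigma_{LT}\cos\phi+\sigma'_{LT}\sin\phi)+\eta\,(\sigma_{TT}\cos2\phi+\sigma'_{TT}\sin2\phi), \tag{14}$$
where $\eta=2(1-y)/[1+(1-y)^2]$ and
$$\sigma_{T,TT}=\tfrac12(\mathcal W_{xx}\pm\mathcal W_{yy}),\quad\sigma_L=\mathcal W_{00},\quad\sigma_{LT}=\mathcal W_{x0},\quad\sigma'_{LT}=\mathcal W_{y0},\quad\sigma'_{TT}=\mathcal W_{xy}.$$

Suppose now that $\mathbf w=0$, and sum over $\mathbf s$. Let $(g\lambda|g'\lambda')$ be the row formed by the three Hermitian products of $\mathbf t$, $O$ and $T$, taken between the polarizations $(\mathbf e_g,\varepsilon_\lambda)$ and $(\mathbf e_{g'},\varepsilon_{\lambda'})$. These products are real, because all amplitudes have real components in the basis $(\hat{\mathbf x},i\hat{\mathbf y},\hat{\mathbf z})$. Writing $\mathsf w=(w_1,w_0,w_P)^T$ and dropping a common factor $1/4$, we obtain
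$$\sigma_i=(\hat f\,\mathsf A_i+\hat h\cos2\chi\,\mathsf C_i)\,\mathsf w,\qquad\sigma'_j=\hat h\sin2\chi\;\mathsf S_j\,\mathsf w. \tag{15}$$
With sums over $g,\lambda=\pm$, the rows are
$$\begin{aligned}&\mathsf A_T=\sum(g\lambda|g\lambda),&&\mathsf A_L=4\sum(g0|g0),\\&\mathsf A_{LT}=2\sum(g0|g\lambda),&&\mathsf A_{TT}=2\sum(g{+}|g{-}),\\&\mathsf S_{LT}=2\sum g\lambda\,(g0|{-g},\lambda),&&\mathsf S_{TT}=2({+-}|{-+})-2({++}|{--}).\end{aligned} \tag{16}$$
Each $\mathsf C_i$ follows from $\mathsf A_i$ by reversing $g$ in the second slot.

For constant weights, the asymmetry of Ref. [3] at fixed $q_t$ is
$$A^{\cos2\phi_t}=\frac{2\eta\,({+-}|{-+})\,\mathsf w}{(\mathsf A_T+\eta\mathsf A_L)\,\mathsf w}\;\frac{q_t^2\,h_1^{\perp g}}{2M_p^2\,f_1^g}, \tag{17}$$
where $\phi_t$ is the angle between $\mathbf q_t$ and the lepton plane. When $\mathsf w$ depends on $\chi$, the numerator also receives a term from $\hat f\int d\chi\,\cos2\chi\,\mathsf A_{TT}\mathsf w$. This is the soft background, which survives at $h_1^{\perp g}=0$.

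## III. Signs of the individual contributions

The coefficient called $\mathbb B_0$ in Ref. [3] is a positive multiple of $({+-}|{-+})\mathsf w$. We take $0<z<1$ and $K,Q>0$, and define
$$\kappa=\bar z\tau^2,\qquad\nu=zQ^2,\qquad\theta=\frac{\tau^2}N<1,\qquad\Lambda=\frac{8\tau}{Nd^2},$$
$$\varpi=2\omega=1+\kappa+\nu,\qquad D=2zd=1+\bar z\kappa+(1+\bar z)\nu .$$
Inserting Eqs. (3)–(5) in Eqs. (8) and (9) gives
$$\mathbf t_+(\varepsilon_-)^*\cdot\mathbf t_-(\varepsilon_+)=-\frac{32Q^2}{N^2d^2}\big[1+z(2-z)Q^2\big],$$
$$O_+(\varepsilon_-)=-\frac{2\tau(1+Q^2+Q^2D)}{Nd\,\xi\omega},\qquad O_-(\varepsilon_+)=\frac{4\tau\,[\varpi^2+\bar z\nu(\bar z\nu-z\kappa)]}{Nd\,z\bar z\varpi}.$$
The last bracket is positive because $\varpi^2>\kappa\nu$. Both $S$-wave contributions are therefore negative.

The $^3P_0$ amplitude is $\mathrm{tr}\,T/\sqrt3$. Put
$$R=\frac{3D-2\nu}{\varpi}=\frac{3+3\bar z\kappa+(1+3\bar z)\nu}{1+\kappa+\nu}.$$
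The traces of Eq. (10) are then
$$\mathrm{tr}\,T_+(\varepsilon_-)=-\frac{\Lambda\,\Xi_1}{2z\bar z\varpi},\qquad\mathrm{tr}\,T_-(\varepsilon_+)=-\frac{\Lambda\,\Xi_2}{2z^2}, \tag{18}$$
with
$$\begin{aligned}\Xi_1&=D\big[3z+\nu+\nu\varpi(R-2\bar z\theta)\big]+2\bar z\nu\varpi,\\ \Xi_2&=\frac{\varpi(3+z\nu)}{\bar z}-\kappa\varpi+2\kappa(\bar z+\kappa)+2\nu D(1-z\theta)-\nu(\bar z\nu-z\kappa)R.\end{aligned}$$
Since $R\ge3\bar z$, we have $\Xi_1>0$. For $\Xi_2$ we also use $\nu R\le(1+3\bar z)\nu+2$ and $1-z\theta\ge\bar z$. After dropping non-negative terms,
$$\Xi_2\ge3+\nu^2\Big(\frac z{\bar z}+z\bar z\Big)+\kappa\nu\Big(\frac{z^2}{\bar z}+\bar z(2-\bar z)\Big)>0 .$$

Hence, *throughout phase space, the coefficient of the $^3P_0^{(8)}$ state in $\mathbb B_0$ is positive, and those of $^1S_0^{(8)}$ and $^3S_1^{(1,8)}$ are negative.* This fixes the sign on which Refs. [2] and [3] differ.

## IV. Extraction without the decay angles

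In this section $\mathbf w=0$. At fixed $y$, the five harmonics of Eq. (14) measure
$$\sigma=(\sigma_T+\eta\sigma_L,\ \sigma_{LT},\ \sigma_{TT})^T,\qquad\sigma'=(\sigma'_{LT},\ \sigma'_{TT})^T .$$
We arrange the corresponding rows of Eq. (16) into $3\times3$ matrices $\mathsf A,\mathsf C$ and a $2\times3$ matrix $\mathsf S$. Using ordinary cross products, define
$$\mathsf k=\mathsf S_{LT}\times\mathsf S_{TT},\qquad\mathsf u=(\mathsf A\mathsf k)\times(\mathsf C\mathsf k),\qquad\mathsf m=\mathsf u\mathsf A. \tag{19}$$

Suppose $\mathsf m\ne0$. Then $\mathsf k\neq0$, so the two rows of $\mathsf S$ form a basis of the rows orthogonal to $\mathsf k$. Both $\mathsf u\mathsf A$ and $\mathsf u\mathsf C$ are orthogonal to $\mathsf k$ by construction. There are thus unique two-component rows $\mathsf v,\mathsf v'$ with
$$\mathsf v\mathsf S=\mathsf u\mathsf A,\qquad\mathsf v'\mathsf S=\mathsf u\mathsf C .$$
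Equation (15) now gives
$$\mathsf v\sigma'=\hat h\,(\mathsf m\mathsf w)\sin2\chi,\qquad \sin2\chi\;\mathsf u\sigma-\cos2\chi\;\mathsf v'\sigma'=\hat f\,(\mathsf m\mathsf w)\sin2\chi . \tag{20}$$
The unknown weights enter both expressions through the same factor. Whenever that factor is nonzero,
$$\boxed{\ \mathcal P(x,b)=\frac{\mathsf v\sigma'}{\sin2\chi\;\mathsf u\sigma-\cos2\chi\;\mathsf v'\sigma'}\ } \tag{21}$$
The rows $\mathsf u,\mathsf v,\mathsf v'$ depend only on $z,K,Q$ and $y$.

It remains to show that $\mathsf m$ does not vanish identically. It is a rational function of $z,K,Q$, so one point suffices. We choose
$$z=\tfrac23,\qquad K=\tfrac13M_\psi,\qquad Q=M_\psi . \tag{22}$$
Here $\tau=\omega=1$, $\omega'=-\frac12$, $d=\frac32$ and $\Gamma=-6$. In the basis $(\hat{\mathbf x},i\hat{\mathbf y},\hat{\mathbf z})$ the unit tensor is $\mathrm{diag}(1,-1,1)$, and
$$W_+=\tfrac32(-1;1,1,1),\qquad W_-=\tfrac32(1;3,-3,1),$$
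$$\mathbf V_+=\tfrac83(2,3,0),\qquad\mathbf V_-=\tfrac83(4,-3,0),\qquad\mathbf Z=\tfrac83(2,0,-6).$$
For $\lambda=+,-,0$, the vector $\frac98\mathbf U$ equals $(-16,-24,-18)$, $(-16,12,0)$ and $(-2,6,-18)$. Table I lists the resulting amplitudes, and Table II the sums (16).

**Table I.** Exact amplitudes at the point (22). Rows of $T$ are separated by semicolons.

| $g\lambda$ | $\frac94\mathbf t$ | $-\frac34O$ | $\frac98T$ |
|---|---|---|---|
| $++$ | $(-4,-5,-3)$ | $1$ | $(-11,-12,0;\ -10,-12,0;\ -6,-9,-3)$ |
| $+-$ | $(2,-2,0)$ | $4$ | $(-8,6,0;\ -4,6,0;\ 0,0,-12)$ |
| $+0$ | $(1,-1,-3)$ | $2$ | $(-4,3,0;\ -2,3,0;\ -6,-9,-6)$ |
| $-+$ | $(-4,13,-15)$ | $-9$ | $(-11,-12,0;\ 2,12,0;\ 6,9,-27)$ |
| $--$ | $(2,-2,0)$ | $0$ | $(-8,6,0;\ 8,-6,0;\ 0,0,0)$ |
| $-0$ | $(1,-1,3)$ | $0$ | $(-4,3,0;\ 4,-3,0;\ -12,9,0)$ |

**Table II.** Coefficients from the rescaled amplitudes of Table I. In these units the weight vector is proportional to $(w_1,9w_0,4w_P)$.

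| | $\mathsf A_T$ | $\mathsf A_L$ | $\mathsf A_{LT}$ | $\mathsf A_{TT}$ | $\mathsf C_T$ | $\mathsf C_L$ | $\mathsf C_{LT}$ | $\mathsf C_{TT}$ | $\mathsf S_{LT}$ | $\mathsf S_{TT}$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $^3S_1$ | 476 | 88 | −88 | −64 | 8 | −56 | 56 | −64 | 72 | −72 |
| $^1S_0$ | 98 | 16 | 20 | 8 | −18 | 0 | −36 | −72 | −36 | −72 |
| $^3P_J$ | 2390 | 1864 | 728 | −40 | 194 | −8 | 224 | 824 | 180 | 792 |

Up to normalization, Table II gives
$$\mathsf k=(2,9,1),\qquad\mathsf A\mathsf k=12\,(352+182\eta,\,61,\,-8),\qquad\mathsf C\mathsf k=12\,(4-10\eta,\,1,\,4).$$
After removing a common factor,
$$\begin{aligned}\mathsf u&=(7,\ -40-18\eta,\ 3+22\eta),&\mathsf m&=18\,(370+44\eta,\ -5-4\eta,\ -695-52\eta),\\ \mathsf v&=(\tfrac{125}2+8\eta,\ -30-3\eta),&\mathsf v'&=\tfrac16(-193-104\eta,\ 5+130\eta).\end{aligned} \tag{23}$$
The row $\mathsf m$ is nonzero for every $\eta$.

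Thus, *for every $0<y<1$ and all $(z,K,Q)$ outside a proper algebraic subset, Eq. (21) gives $\mathcal P$ without knowledge of the weights, provided $(\mathsf m\mathsf w)\sin2\chi\neq0$.* If the weights happen to satisfy $\mathsf m\mathsf w=0$, both expressions in Eq. (20) vanish, so the failure is visible in the data. The two expressions may also be integrated over $\chi$ with any common function before they are divided.

## V. Extraction with the decay angles

We now allow all six weights. The distribution of the lepton direction $\hat{\boldsymbol\ell}$ in $J/\psi\to\ell^+\ell^-$ is the contraction of the spin density matrix with $\delta^{ij}-\hat\ell^i\hat\ell^j$. It therefore determines all six coefficients of a quadratic form in $\mathbf s$. Together with the five harmonics in $\phi$, this gives 30 moments at a single $y$.

By Eq. (12), these moments are linear in twelve unknowns, namely the six weights times $\hat f$ and the six weights times $\hat h$. The $30\times12$ matrix $\mathcal R$ of this map is given by Eqs. (8)–(10). We show that it has rank 12 for almost all kinematics.

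We absorb $\hat f$ into the weights and mark the weights multiplied by $\hat h$ with a tilde. All twelve are treated as independent. We examine the limit $K\to0$ at $z=\frac12$, $Q^2=2$. This limit serves only to prove that a rational function is nonzero, and no factorization is assumed there.

In this limit $\omega=1$, $\omega'=-\frac12$, $d=\frac52$ and $\mathbf e'=-\mathbf e_-$. Write $\varepsilon=\alpha_+\varepsilon_++\alpha_-\varepsilon_-+\alpha_0n$. Put $s_\pm=\mathbf s\cdot\mathbf e_\pm$, and likewise for $\mathbf r$ and $\mathbf w$. Up to a common factor $-8/5$, Eqs. (8) and (10) become
$$\begin{aligned}H_+&=a\,(2\alpha_+s_+-\alpha_-s_-+2\alpha_0s_z)+4\alpha_0\,\mathbf s\cdot\mathbf r,\\ H_-&=\alpha_+(5a's_-+8s_zr_-)+4\alpha_0s_-r_-,\end{aligned} \tag{24}$$
where $a=1+\frac25r_z$ and $a'=1+2r_z$. Complex conjugation exchanges the labels $\pm$ on $\alpha$, $s$ and $r$. We note that $\langle r_+r_-\rangle=2w_P$ and $\mathbf s^2=s_+s_-+s_z^2$.

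For the spin singlet, Eq. (9) shows that $O_+$ tends to a nonzero multiple of $\alpha_0$, and $O_-/\tau$ to a nonzero multiple of $\alpha_+$. We divide the column of $\tilde w_0$ by $\tau$, which leaves the rank unchanged for $K>0$. After nonzero constants are absorbed, the singlet terms are
$$\mathbf s^2\big[w_0\alpha_0^2+\tilde w_0\,\alpha_0(\zeta\alpha_++\zeta^{-1}\alpha_-)\big].$$

Let $[\cdots]$ denote the coefficient of a monomial in $\mathcal W$. The five harmonics measure $[\alpha_\pm^2]$, $[\alpha_\pm\alpha_0]$ and $[\alpha_+\alpha_-]+2\eta[\alpha_0^2]$. Suppose that all of them vanish for every $\mathbf s$.

First,
$$[\alpha_+^2]=-s_+\big(2\langle a^2\rangle s_++5\zeta\langle aa'\rangle^\sim s_-+8\zeta\tilde w_-s_z\big).$$
Together with the mirror equation for $[\alpha_-^2]$, this gives
$$\langle a^2\rangle=\langle aa'\rangle^\sim=\tilde w_\pm=0. \tag{25}$$

Second, using Eq. (25),
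$$\begin{aligned}[\alpha_+\alpha_0]={}&2w_-s_+^2+22w_+s_+s_-+4\big(\langle ar_z\rangle+16w_P\big)s_+s_z\\&+4\zeta\big(5\langle a'r_z\rangle^\sim+8\tilde w_P\big)s_-s_z+\zeta\tilde w_0\mathbf s^2 .\end{aligned}$$
The five polynomials in $\mathbf s$ are independent, so
$$w_\pm=\tilde w_0=0,\qquad\langle ar_z\rangle=-16w_P,\qquad\langle a'r_z\rangle^\sim=-\tfrac85\tilde w_P. \tag{26}$$

Third, $a'=a+\frac85r_z$ now implies $25\langle a'^2\rangle=-1216\,w_P$. The remaining harmonic is
$$\begin{aligned}[\alpha_+\alpha_-]+2\eta[\alpha_0^2]={}&w_P\big[(64\eta-1216)s_+s_-+(128-512\eta)s_z^2\big]\\&+2\eta(w_0+16w_P)\mathbf s^2+32\eta\,\tilde w_P\big(\zeta s_-^2+\zeta^{-1}s_+^2\big).\end{aligned}$$
The $s_-^2$ term gives $\tilde w_P=0$. The difference of the $s_z^2$ and $s_+s_-$ coefficients is $(1344-576\eta)w_P$. Since $0<\eta\le1$, we get $w_P=0$ and then $w_0=0$. Equation (26) now gives $w_z=\tilde w_z=0$, and Eq. (25) gives $w_1=\tilde w_1=0$.

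All twelve unknowns vanish. Some $12\times12$ minor of the rescaled matrix is therefore nonzero in the limit, and it is a rational function of $z,K,Q$.

We conclude that *for every $0<y<1$, every $\chi$, and all $(z,K,Q)$ outside a proper algebraic subset, the 30 moments determine $\mathcal P$ for every nonzero set of six weights.* Explicitly, applying $(\mathcal R^\dagger\mathcal R)^{-1}\mathcal R^\dagger$ to the moments returns the twelve unknowns, and
$$\boxed{\ \mathcal P=\frac{\tilde w_1}{w_1}=\frac{\tilde w_0}{w_0}=\frac{\tilde w_P}{w_P}=\frac{\tilde w_j}{w_j}\quad(j=x,y,z)\ } \tag{27}$$
for each nonzero denominator. The equality of these ratios, and the 18 remaining linear relations among the moments, allow Eq. (12) to be tested with data.

## VI. Results and Discussion

We first compare with the color singlet coefficients printed in Eqs. (28) and (29) of Ref. [2]. With one common normalization, the first row of Table II reproduces nine of the ten, including all six that multiply $h_1^{\perp g}$. The tenth, $\mathcal A_I^{CS}$, agrees if its prefactor is read as $(1-z)$ rather than $(1-z)^2$.

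The point (22) lies close to $z=0.7$, $K=1$ GeV, where Ref. [3] finds its largest asymmetry. We evaluate Table II at $\eta=1$ with the central values of the two LDME sets quoted there. The last column of Table III is the moment $2\langle0.73\sin\phi-0.68\sin2\phi\rangle$ of Eq. (14) at $\chi=\pi/4$, divided by $\mathcal P$. This moment is the numerator of Eq. (21) with a normalized angular weight.

**Table III.** Sensitivity to the gluon polarization at the point (22).

| LDME set | $(w_1,9w_0,4w_P)$ in GeV$^3$ | First factor in Eq. (17) | Moment$/\mathcal P$ |
|---|---|---|---|
| CMSWZ [16] | $(0.357,\ 2.403,\ 0.0168)$ | $-0.34$ | $0.08$ |
| SV [17] | $(0.356,\ 0.486,\ 0.054)$ | $-0.03$ | $0.08$ |

The same measured $\cos2\phi_t$ asymmetry would imply gluon polarizations that differ by a factor of ten between the two sets. The cause is a cancellation between the $S$ and $P$ waves in the SV set. Equation (21) returns the same $\mathcal P$ for both, and its signal is about $0.08\,\mathcal P$ in each case. Sudakov factors cancel as well, although they still limit the range of $b$ in which the moments can be measured accurately.

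Equations (21) and (27) are exact consequences of Eq. (12). As in the earlier studies of this process, factorization itself is an assumption. The following effects lie outside Eq. (12) and are not canceled:

- loop corrections to the hard spin structure, and power corrections in $1/(bK)$;
- quark-initiated channels and feed-down;
- relativistic corrections and violations of heavy quark spin symmetry;
- a non-perturbative tensor anisotropy of the $P$-wave or $^1S_0$ hadronization.

We have not located the exceptional kinematic subsets, though any given point can be checked from Eqs. (8)–(10). We have also not estimated the luminosity needed, which will be larger for the decay analysis.

## VII. Conclusion

We have obtained closed-form amplitudes for $\gamma^*g\to c\bar c\,g$ in the leading NRQCD channels, and proved that the $^3P_0^{(8)}$ state contributes to the $\cos2\phi_t$ asymmetry with a sign opposite to the $S$ waves. Within TMD factorization with tree-level hard amplitudes, five azimuthal harmonics determine the gluon linear polarization $\hat h/\hat f$ for generic kinematics and weights. No LDME, scalar shape function or soft factor has to be supplied. The decay angles remove the condition on the weights and also eliminate $S$-$P$ interference. Both measurements use unpolarized beams at a single energy.
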